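\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\ensuremath{(\mathrm K)}}
\newcommand{\cD}[1]{\ensuremath{(\mathrm D_{#1})}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Operator-norm rates in the Trotter--Kato formula]
{A criterion for operator-norm convergence rates in the Trotter--Kato product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


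\begin{abstract}
Let $H$ be the form sum of nonnegative self-adjoint operators $A$ and $B$.
Ichinose, Neidhardt and Zagrebnov proved that the Trotter--Kato formula converges in
operator norm at the rate $n^{1-2\alpha}$ if
$\dom(H^\alpha)\subset\dom(A^\alpha)\cap\dom(B^\alpha)$ for some $\alpha\in(1/2,1)$ and,
in addition, one form domain contains the other. We settle the problem of removing or
symmetrizing the last assumption. Without it, norm convergence can fail altogether.
We replace it by a symmetric condition which is also necessary, and so characterize the pairs
with any given rate $n^{-\gamma}$, $0<\gamma<1$. The proof uses a positivity estimate of
Gomilko, Kosowicz and Tomilov to pass from exponentials to completely monotone functions. We also obtain rates up to second
order from domain inclusions alone, and the sharp exponent for Schr\"odinger operators with
reverse H\"older potentials.
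\end{abstract}

\maketitle

\section{Introduction}

Product formulas recover the semigroup generated by a sum of two operators from the semigroups
generated by the summands. They underlie path integrals, many inequalities of statistical mechanics,
and splitting methods for evolution equations. A detailed account of the subject is given in
the monograph \cite{ZNI}.

Throughout, $A$ and $B$ are nonnegative self-adjoint operators on a Hilbert space $X$ such that
$\dom(A^{1/2})\cap\dom(B^{1/2})$ is dense, and $H$ is their form sum. By Kato's theorem \cite{Kato},
\begin{equation}\label{TK}
\bigl(e^{-tA/n}e^{-tB/n}\bigr)^n\to e^{-tH},\qquad n\to\infty,
\end{equation}
strongly. It was discovered by Rogava \cite{Rog} that \eqref{TK} may hold in operator norm even when
both operators are unbounded. Ichinose and Tamura \cite{IT01}, and Ichinose, Tamura, Tamura and
Zagrebnov \cite{ITTZ}, then showed that if $A+B$ is self-adjoint on $\dom(A)\cap\dom(B)$, the norm of
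the error is $O(1/n)$, uniformly for $t$ in bounded subsets of $[0,\infty)$.

For genuine form sums the picture is less complete. Neidhardt and Zagrebnov \cite{NZfrac} began the
study of fractional conditions of the type
\begin{equation}\label{frac}
\dom(H^\alpha)\subset\dom(A^\alpha)\cap\dom(B^\alpha).
\end{equation}
For $\alpha=1$ this is the self-adjointness of $A+B$. For $\alpha=1/2$ it always holds, and an example of
Tamura \cite{Tam} shows that norm convergence may then fail. The strongest result in between is due to
Ichinose, Neidhardt and Zagrebnov \cite{INZ}, who removed a smallness assumption made in \cite{NZfrac}.
It states that if \eqref{frac} holds for some $\alpha\in(1/2,1)$, and if moreover
\begin{equation}\label{comp}
\dom(A^{1/2})\subset\dom(B^{1/2}),
\end{equation}
then the norm of the error in \eqref{TK} is $O(n^{1-2\alpha})$, again uniformly for bounded $t$.
By \cite{Tam} the exponent cannot be improved.

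The assumption \eqref{comp} treats $A$ and $B$ differently, it is not needed for $\alpha=1$, and it
excludes Schr\"odinger operators with confining potentials. So the papers \cite{NZfrac} and \cite{INZ}
leave the following problem open; see also the discussion in the survey \cite{IT09}.
\emph{Does \eqref{frac} with $\alpha\in(1/2,1)$ by itself imply norm convergence?
If not, is there a symmetric condition that can replace \eqref{comp}?}
We answer both questions.

We use an estimate from the work of Gomilko, Kosowicz and Tomilov \cite{GKT} on approximations
$g^n(tA/n)$ of a single semigroup. Let $\mathcal B_2$ be the class of bounded completely monotone
functions $g$ with
\[
g(0)=1,\qquad g'(0)=-1,\qquad g''(0)<\infty .
\]
It contains $e^{-z}$ and $(1+z)^{-1}$. The key observation of \cite{GKT} is that for $g\in\mathcal B_2$ the
quotient $(g(z)-e^{-z})/z^2$ is again completely monotone. Thus the error has a sign, and its size can be
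read off at the origin. Product formulas are left aside in \cite{GKT}, since their factors do not commute.

It turns out that the splitting error also has a sign. For $f,g\in\mathcal B_2$ put
\[
F_\tau:=g(\tau B)^{1/2}f(\tau A)g(\tau B)^{1/2},\qquad G_\tau:=f(\tau A)g(\tau B),\qquad \tau>0.
\]
We show that the form of $F_\tau-I+\tau H$ is the sum of a function of $A$, a function of $B$ and a square,
and the observation of \cite{GKT} extends the nonnegativity of both functions from exponentials to $\mathcal B_2$. Hence the error in the corresponding
resolvents is a positive operator. This gives lower bounds as well as upper bounds, and it leads to a
differential inequality from which the missing hypothesis can be extracted.

We turn to the statements. The errors of the symmetric and of the nonsymmetric formula are denoted by
\[
\eps_n:=\sup_{0<t\le1}\|F_{t/n}^n-e^{-tH}\|,\qquad
\eps_n':=\sup_{0<t\le1}\|G_{t/n}^n-e^{-tH}\|.
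\]
The answer to the first question is negative in a strong sense.

\begin{thm}\label{Tcounter}
There exist $A$ and $B$ such that $A+B$ is essentially self-adjoint, \eqref{frac} holds for every
$\alpha\in(0,1)$, and
\[
\|F_{t/n}^n-e^{-tH}\|\ge1,\qquad \|G_{t/n}^n-e^{-tH}\|\ge1
\]
for all $t>0$, $n\in\N$ and $f,g\in\mathcal B_2$.
\end{thm}

To answer the second question, write $P_T$ for the spectral measure of a self-adjoint operator $T\ge0$, and
$T\wedge r$ for its truncation $\min(T,r)$. Consider the two conditions
\begin{gather*}
H\wedge r\le C\,(I+A\wedge r+B\wedge r),\qquad r\ge1, \tag{$\mathrm K$}\\
\|P_T[\mu,\infty)P_H[0,\lambda]\|\le C(\lambda/\mu)^{\alpha},
\qquad 1\le\lambda\le\mu,\quad T\in\{A,B\}. \tag{$\mathrm D_\alpha$}
\end{gather*}
The second is a weak type version of \eqref{frac} and follows from it. The first says that the
$K$-functional of the intersection of the two form domains is controlled by their separate $K$-functionals.
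It follows from \eqref{comp}, and also from the self-adjointness of $A+B$; see Proposition \ref{PK}.

\begin{thm}\label{Tmain}
Let $f,g\in\mathcal B_2$ and $\alpha\in(1/2,1)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\eps_n=O(n^{1-2\alpha})$.
\item[(ii)] $\eps'_n=O(n^{1-2\alpha})$.
\item[(iii)] \cD{\alpha} and \cK{} hold.
\item[(iv)] \cD{\alpha} holds, and $\eps_n\to0$ or $\eps_n'\to0$.
\end{itemize}
In particular, under \eqref{frac} the condition \cK{} is necessary and sufficient for norm convergence
uniformly in $t\in[0,1]$, and the rate is then $O(n^{1-2\alpha})$.
\end{thm}

The conditions in (iii) are preserved when $A$ and $B$ are multiplied by the same positive number, so $[0,1]$
can be replaced by any interval $[0,t_0]$. The theorem also shows that a rate $n^{-\gamma}$, $0<\gamma<1$,
depends neither on $f$ and $g$ nor on the order of $A$ and $B$. Criteria for norm convergence in terms of
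the resolvents of $(I-F_\tau)/\tau$ are known, see \cite{NZcmp}, \cite{IT01} and \cite{Zag}, and we use a
criterion of this kind as a tool. The point of (iii) is that it involves only $A$, $B$ and $H$.
For rates in the strong topology, which we do not consider, see \cite{BGSL}.

Theorem \ref{Tcounter} shows that $\alpha=1$ is the least exponent for which \eqref{frac} alone gives norm
convergence. Above this exponent, \eqref{frac} improves the rate of the symmetric exponential formula.

\begin{thm}\label{Thigh}
Let $f(z)=g(z)=e^{-z}$. If \eqref{frac} holds for some $\alpha\in(1,2]$, then $\eps_n=O(n^{-\alpha})$.
\end{thm}

The norm rate $O(n^{-2})$ was obtained in \cite{IT04} for Schr\"odinger operators with smooth potentials.
The abstract second order estimates in \cite{JL} and \cite{HO} rest on bounds for commutators or mixed products of
$A$ and $B$, which are not assumed here. We do not claim a converse to Theorem \ref{Thigh}, nor a
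characterization of the rate $1/n$.

The last result is an application where in general neither \cite{INZ} nor \cite{ITTZ} can be used.
A function $0\le V\in L^q_{\rm loc}(\R^d)$ belongs to the reverse H\"older class $RH_q$ if
\[
\Bigl(\frac1{|Q|}\int_QV^q\Bigr)^{1/q}\le \frac{C}{|Q|}\int_QV\qquad\text{for all cubes }Q\subset\R^d.
\]

\begin{thm}\label{Tschr}
Let $A=-\Delta$ on $L^2(\R^d)$, and let $B$ be the multiplication by $V\in RH_q$, $1<q<2$.
Then $\eps_n+\eps_n'=O(n^{1-q})$ for all $f,g\in\mathcal B_2$. The exponent cannot be improved,
already for $d=1$.
\end{thm}

We close the introduction with notation. The quadratic form of $H$ is
\[
\fh[u]=\|A^{1/2}u\|^2+\|B^{1/2}u\|^2,\qquad u\in\dom(H^{1/2}).
\]
An expression $\la\varphi(T)u,u\ra$ with an unbounded $\varphi$ means $\int\varphi\,d\la P_Tu,u\ra$.
Scalars are identified with multiples of $I$. The letters $c$ and $C$ denote positive constants which may
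depend on $A,B,f,g$ and $\alpha$, but not on the other parameters or on the vectors involved.

\section{Preliminaries}

We use the following part of \cite[Lemma 3.1]{GKT}: if $g\in\mathcal B_2$, then $(g(z)-e^{-z})/z^2$ is the
Laplace transform of a nonnegative function with integral $(g''(0)-1)/2$. Consequently,
\begin{equation}\label{gkt}
0\le g(z)-e^{-z}\le\frac{g''(0)-1}{2}\,z^2,\qquad z\ge0.
\end{equation}
Since $1-g$ is increasing and concave, with slope $1$ at zero, we also have $g(1)<1$ and
\begin{equation}\label{concave}
(1-g(1))(z\wedge1)\le1-g(z)\le z\wedge1,\qquad z\ge0.
\end{equation}

If \eqref{frac} holds for some $\alpha>0$, then the closed graph theorem and the Heinz inequality give
\begin{equation}\label{heinz}
\|A^\theta u\|+\|B^\theta u\|\le C\|(1+H)^\theta u\|,\qquad u\in\dom(H^\theta),\quad 0\le\theta\le\alpha.
\end{equation}
As $\|P_T[\mu,\infty)u\|\le\mu^{-\alpha}\|T^\alpha u\|$, this shows that \eqref{frac} implies \cD{\alpha}.
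If $\alpha\ge1$, it also shows that $H=A+B$ on $\dom(H)=\dom(A)\cap\dom(B)$.

For a self-adjoint $T\ge0$ and $\tau>0$ let $T^{[\tau]}:=T(1+\tau T)^{-1}$. By the spectral theorem,
\begin{equation}\label{yosida}
\tfrac12(T\wedge\tau^{-1})\le T^{[\tau]}\le T\wedge\tau^{-1}
\end{equation}
and
\begin{equation}\label{variational}
\la T^{[\tau]}x,x\ra=\min_{v\in\dom(T^{1/2})}\bigl(\|T^{1/2}v\|^2+\tau^{-1}\|x-v\|^2\bigr),
\end{equation}
the minimum being attained at $v=(1+\tau T)^{-1}x$.

The next proposition shows that \cK{} is implicit in the hypotheses of both \cite{INZ} and \cite{ITTZ}.

\begin{prop}\label{PK}
If \eqref{comp} holds, or if \eqref{frac} holds with $\alpha=1$, then \cK{} holds.
\end{prop}

\begin{proof}
Let $\|x\|=1$ and $0<\tau\le1$. Put $Y=\la H^{[\tau]}x,x\ra$ and $Z=\la(A^{[\tau]}+B^{[\tau]})x,x\ra$.
By \eqref{yosida} it suffices to show that $Y\le C(1+Z)$.

Under \eqref{comp}, the closed graph theorem gives $\fh[v]\le C(\|A^{1/2}v\|^2+\|v\|^2)$ on $\dom(A^{1/2})$.
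The claim follows by inserting $v=(1+\tau A)^{-1}x$ into \eqref{variational} for $T=H$.

In the second case let $v=(1+\tau H)^{-1}x$, so that
\[
Y=\la Av,x\ra+\la Bv,x\ra=\fh[v]+\tau\|Hv\|^2.
\]
For $T\in\{A,B\}$ apply the Cauchy--Schwarz inequality for $T^{[\tau]}$ to the vectors $(1+\tau T)v$ and $x$.
Together with \eqref{heinz}, this yields
\[
|\la Tv,x\ra|^2\le\la T^{[\tau]}x,x\ra\bigl(\la Tv,v\ra+\tau\|Tv\|^2\bigr)\le CZ(Y+1).
\]
Thus $Y^2\le CZ(Y+1)$, and the claim follows.
\end{proof}

\section{Completely monotone functions and estimates of the splitting error}

In this section $f,g\in\mathcal B_2$ are fixed. We pass from scalar inequalities to inequalities for forms,
and from these to estimates of resolvents.

\subsection{Estimates of functions and forms}

For $z\ge0$ define $m(z):=\min(z,z^2)$ and
\[
\varphi_f(z):=z-2\,\frac{1-f(z)}{1+f(z)},\qquad
\psi_g(z):=z-\bigl(1-\sqrt{g(z)}\bigr)\bigl(3-\sqrt{g(z)}\bigr).
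\]

\begin{lemma}\label{Lscalar}
Both $\varphi_f$ and $\psi_g$ lie between $c\,1_{[1,\infty)}$ and $Cm$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
If $f$ and $g$ are the exponential $e^{-z}$, differentiation shows that the two functions are
\[
\varphi_0(z)=\int_0^z\tanh^2(y/2)\,dy,\qquad \psi_0(z)=\int_0^z(1-e^{-y/2})^2\,dy.
\]
They are increasing, positive for $z>0$, and at most $z^3/12$. On $[0,1]$ the functions
$2(1-y)/(1+y)$ and $(1-y)(3-y)$ are decreasing, with Lipschitz constant $4$. So the left inequality in
\eqref{gkt} gives
\[
0\le\varphi_f-\varphi_0\le4(f-e^{-z}),\qquad 0\le\psi_g-\psi_0\le4(\sqrt g-e^{-z/2}).
\]
This proves the lower bounds. For $z\le1$ the upper bounds follow from the right inequality in \eqref{gkt},
and for $z\ge1$ from $\varphi_f(z)\le z$ and $\psi_g(z)\le z$.
\end{proof}

For $\tau>0$ we write
\[
U:=f(\tau A),\qquad W:=g(\tau B)^{1/2},\qquad S_\tau:=(I-F_\tau)/\tau .
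\]
Thus $F_\tau=WUW$ and $G_\tau=UW^2$, and $U$, $W$, $F_\tau$ lie between $0$ and $I$.
On $\dom(H^{1/2})$ consider the quadratic forms
\[
\fd_\tau[u]:=\fh[u]-\la S_\tau u,u\ra,\qquad
\rho_\tau[u]:=\frac{\la m(\tau A)u,u\ra+\la m(\tau B)u,u\ra}{\tau}.
\]
Neither of them exceeds $\fh[u]$. Since $1-\sqrt g\le1-g$ and $(z\wedge1)^2\le m(z)$, we infer from
\eqref{concave} that
\begin{equation}\label{onestep}
\|(I-U)u\|^2+\|(I-W)u\|^2\le\tau\rho_\tau[u].
\end{equation}

The following statement is the noncommutative counterpart of \eqref{gkt}.

\begin{prop}\label{Ppos}
For all $\tau>0$ and $u\in\dom(H^{1/2})$,
\begin{equation}\label{twosided}
\frac c\tau\sum_{T\in\{A,B\}}\|P_T[\tau^{-1},\infty)u\|^2\le\fd_\tau[u]\le C\rho_\tau[u],
\end{equation}
and
\begin{equation}\label{Su}
\tau\|S_\tau u\|^2\le C\rho_\tau[u].
\end{equation}
\end{prop}

\begin{proof}
Put $v=(I-U)u$ and $w=(I-W)u$. From
\begin{equation}\label{split}
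I-F_\tau=(I-W^2)+W(I-U)W
\end{equation}
and $Wu=u-w$ we get
\[
\tau\la S_\tau u,u\ra=\la(I-W^2)u,u\ra+\la v,u\ra-2\,{\rm Re}\la v,w\ra+\la(I-U)w,w\ra .
\]
Add to this the square
\begin{align*}
J:={}&\|(I+U)^{1/2}w+(I+U)^{-1/2}v\|^2\\
={}&\la(I+U)w,w\ra+2\,{\rm Re}\la v,w\ra+\la(I+U)^{-1}v,v\ra .
\end{align*}
The terms involving both $U$ and $W$ cancel, and what remains is
\[
\tau\la S_\tau u,u\ra+J=\la(I-W)(3-W)u,u\ra+2\la(I-U)(I+U)^{-1}u,u\ra .
\]
In other words,
\begin{equation}\label{identity}
\tau\,\fd_\tau[u]=\la\varphi_f(\tau A)u,u\ra+\la\psi_g(\tau B)u,u\ra+J .
\end{equation}
Since $0\le J\le4\|w\|^2+2\|v\|^2$, Lemma \ref{Lscalar} and \eqref{onestep} give \eqref{twosided}.
Finally, $(I-F_\tau)u=w+Wv+WUw$, so \eqref{Su} follows from \eqref{onestep}.
\end{proof}

\subsection{Estimates of resolvents}

For $\lambda,\tau>0$ let
\[
D_{\lambda,\tau}:=(\lambda+S_\tau)^{-1}-(\lambda+H)^{-1}.
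\]
Given $s\in(0,1]$, we say that $(\lambda,\tau)$ is a pair of level $s$ if $\lambda\ge1$ and $\lambda\tau=s$.
Taking suprema over all such pairs, define
\[
\delta(s):=\sup\lambda\|D_{\lambda,\tau}\|,\qquad
\beta(s):=\sup\ \sup_{\|x\|\le1}\lambda\,\rho_\tau\bigl[(\lambda+H)^{-1}x\bigr].
\]
Let also $\kappa(s)$ be the least number such that
\begin{equation}\label{kappa}
(\lambda+S_\tau)^{-1}\le\kappa(s)\bigl((\lambda+H)^{-1}+\tau\bigr)
\end{equation}
for all pairs of level $s$. Clearly $\delta\le1$ and $\kappa(s)\le1/s$. Moreover $\beta\le1$, because
$\rho_\tau\le\fh$.

The function $\delta$ measures the error. The next two lemmas relate $\kappa$ to \cK{} and $\beta$ to
\cD{\alpha}.

\begin{lemma}\label{Lkappa}
The condition \cK{} holds if and only if $\kappa$ is bounded on $(0,1]$.
\end{lemma}

\begin{proof}
For $x\in X$, the norms of $(I-U)^{1/2}Wx$ and $(I-U)^{1/2}x$ differ by at most
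$\|(I-W)x\|\le\|(I-W^2)^{1/2}x\|$. Hence \eqref{split} gives
\[
\tfrac13\bigl((I-U)+(I-W^2)\bigr)\le I-F_\tau\le3\bigl((I-U)+(I-W^2)\bigr).
\]
In view of \eqref{concave}, \cK{} is therefore equivalent to
\begin{equation}\label{KS}
H\wedge\tau^{-1}\le C(1+S_\tau),\qquad0<\tau\le1.
\end{equation}
If $\lambda\tau\le1$, the spectral theorem yields
\begin{equation}\label{trunc}
(\lambda+H\wedge\tau^{-1})^{-1}\le(\lambda+H)^{-1}+\tau\le3(\lambda+H\wedge\tau^{-1})^{-1}.
\end{equation}
Now \eqref{KS} implies $\lambda+H\wedge\tau^{-1}\le C(\lambda+S_\tau)$ for all $\lambda\ge1$.
Inversion reverses the order of positive invertible operators, so $\kappa$ is bounded by \eqref{trunc}.
Conversely, if $\kappa$ is bounded, then \eqref{kappa} and \eqref{trunc} with $\lambda=1$ give \eqref{KS}
after inversion.
\end{proof}

\begin{lemma}\label{Lbeta}
If \cD{\alpha} holds with $\alpha\in(1/2,1)$, then
\begin{equation}\label{tail}
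\|P_T[\mu,\infty)(\lambda+H)^{-1}\|\le C\lambda^{\alpha-1}\mu^{-\alpha}
\end{equation}
for $\lambda\ge1$, $\mu>0$ and $T\in\{A,B\}$, and $\beta(s)\le Cs^{2\alpha-1}$.
If \eqref{frac} holds with $\alpha=1$, then $\beta(s)\le Cs$.
\end{lemma}

\begin{proof}
The inequality in \cD{\alpha} extends trivially to $0<\mu<\lambda$. Split the spectrum of $H$ into
$[0,\lambda]$ and the intervals $(2^{j-1}\lambda,2^j\lambda]$, $j\ge1$. The left side of \eqref{tail} is then at most
\[
C\sum_{j\ge0}(2^j\lambda/\mu)^\alpha\,2^{1-j}\lambda^{-1},
\]
and \eqref{tail} follows because $\alpha<1$. For $u=(\lambda+H)^{-1}x$ with $\|x\|\le1$ we deduce that
\[
\la m(\tau T)u,u\ra=\int_0^\infty m'(z)\|P_T[z/\tau,\infty)u\|^2\,dz
\le C\lambda^{2\alpha-2}\tau^{2\alpha}\int_0^\infty\frac{m'(z)}{z^{2\alpha}}\,dz .
\]
The integral is finite since $1<2\alpha<2$. Hence $\lambda\rho_\tau[u]\le C(\lambda\tau)^{2\alpha-1}$.
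In the last case, $\rho_\tau[u]\le\tau(\|Au\|^2+\|Bu\|^2)\le C\tau$ by \eqref{heinz}.
\end{proof}

The next proposition is the core of the proof. Its first and third parts, which give the necessity of
\cD{\alpha} and of \cK, depend on the sign found in Proposition \ref{Ppos}.

\begin{prop}\label{Pres}
The operators $D_{\lambda,\tau}$ are nonnegative, and the following hold.
\begin{itemize}
\item[(a)] For $1\le\lambda\le\mu$ and $T\in\{A,B\}$,
\[
\|P_T[\mu,\infty)P_H[0,\lambda]\|^2\le C\,(\lambda/\mu)\,\delta(\lambda/\mu).
\]
\item[(b)] $\delta(s)\le C(1+\kappa(s))(\beta(s)+s)$ for $0<s\le1$.
\item[(c)] If $\omega$ is a bounded Borel function and $\delta\le\omega$ on $(0,1]$, then
\[
\kappa(s)\le2\exp\Bigl(2\int_s^1\omega(\sigma)\,\frac{d\sigma}\sigma\Bigr),\qquad0<s\le1 .
\]
\end{itemize}
\end{prop}

\begin{proof}
For $x\in X$ put $u=(\lambda+H)^{-1}x$ and $y=Hu-S_\tau u$. Then $x=(\lambda+S_\tau)u+y$ and
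$\la y,u\ra=\fd_\tau[u]$. Therefore
\begin{align*}
\la(\lambda+S_\tau)^{-1}x,x\ra&=\la(\lambda+S_\tau)u,u\ra+2\fd_\tau[u]+\la(\lambda+S_\tau)^{-1}y,y\ra,\\
\la(\lambda+H)^{-1}x,x\ra&=\la(\lambda+S_\tau)u,u\ra+\fd_\tau[u],
\end{align*}
so that
\begin{equation}\label{Dform}
\la D_{\lambda,\tau}x,x\ra=\fd_\tau[u]+\la(\lambda+S_\tau)^{-1}y,y\ra .
\end{equation}
By \eqref{twosided} both terms on the right are nonnegative.

(a) Let $\tau=1/\mu$, let $u$ be a unit vector in the range of $P_H[0,\lambda]$, and let $x=(\lambda+H)u$.
Then $\|x\|\le2\lambda$, and \eqref{twosided} and \eqref{Dform} give
\[
c\mu\|P_T[\mu,\infty)u\|^2\le\la D_{\lambda,\tau}x,x\ra\le4\lambda\,\delta(\lambda/\mu).
\]

(b) Let $(\lambda,\tau)$ be of level $s$, let $\|x\|\le1$, and put $v=(\lambda+H)^{-1}y$. The sesquilinear form
associated with $\fd_\tau$ takes the value $\la y,v\ra$ at $(u,v)$. As $0\le\fd_\tau\le\fh$,
\[
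\la y,v\ra^2\le\fd_\tau[u]\,\fh[v]\le\fd_\tau[u]\,\la y,v\ra .
\]
Thus $\la(\lambda+H)^{-1}y,y\ra\le\fd_\tau[u]$. Moreover $\|Hu\|\le1$, so
$\tau\|y\|^2\le2\tau+C\rho_\tau[u]$ by \eqref{Su}. Combining these bounds with \eqref{Dform}, \eqref{kappa}
and \eqref{twosided}, we obtain
\[
\la D_{\lambda,\tau}x,x\ra\le C(1+\kappa(s))(\rho_\tau[u]+\tau).
\]
It remains to multiply by $\lambda$.

(c) Let $(\lambda,\tau)$ be of level $s$, fix $x\in X$, and set $h(\mu)=\la(\mu+S_\tau)^{-1}x,x\ra$ for
$\lambda\le\mu\le1/\tau$. Since $0\le D_{\mu,\tau}\le(\mu+S_\tau)^{-1}$,
\[
\|D_{\mu,\tau}x\|^2\le\|D_{\mu,\tau}\|\,\la D_{\mu,\tau}x,x\ra\le\frac{\omega(\mu\tau)}\mu\,h(\mu).
\]
It follows that
\[
-h'(\mu)=\|(\mu+S_\tau)^{-1}x\|^2\le\frac{2\omega(\mu\tau)}\mu\,h(\mu)+2\|(\mu+H)^{-1}x\|^2 .
\]
Gronwall's inequality, applied from $\mu=1/\tau$ down to $\mu=\lambda$, gives
\[
h(\lambda)\le\exp\Bigl(2\int_s^1\omega(\sigma)\,\frac{d\sigma}\sigma\Bigr)
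\Bigl(h(1/\tau)+2\int_\lambda^\infty\|(\mu+H)^{-1}x\|^2\,d\mu\Bigr).
\]
Here $h(1/\tau)\le\tau\|x\|^2$, and the last integral equals $\la(\lambda+H)^{-1}x,x\ra$.
\end{proof}

\section{Approximation of self-adjoint semigroups}

\subsection{Rates up to first order}

We need to pass between resolvents and powers. The lemma below is a form of the operator-norm Chernoff theorem
of \cite{NZcmp} and \cite{IT01}, supplemented by a comparison of the two products. Its proof is given in the
Appendix.

\begin{lemma}\label{Lpowers}
Let $n\in\N$, $0<s\le1$ and $M=\lfloor1/s\rfloor$. Then
\begin{itemize}
\item[(a)] $\eps_n\le C\delta(1/n)+1/n$;
\item[(b)] $\delta(s)\le s+6\eps_M+3s\sum_{1\le j<M}\eps_j$;
\item[(c)] both $\eps'_{n+1}-\eps_n$ and $\eps_{n+1}-\eps'_n$ are at most $3(\beta(1/n)/n)^{1/2}+1/n$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Put $\gamma=2\alpha-1\in(0,1)$.

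(iii)$\Rightarrow$(i) and (ii). By Lemmas \ref{Lkappa} and \ref{Lbeta}, $\kappa$ is bounded and
$\beta(s)\le Cs^\gamma$. Proposition \ref{Pres}(b) gives $\delta(s)\le Cs^\gamma$. Now (i) follows from
Lemma \ref{Lpowers}(a), and then (ii) from Lemma \ref{Lpowers}(c).

(i)$\Rightarrow$(iv). Since $\gamma<1$, Lemma \ref{Lpowers}(b) gives $\delta(s)\le Cs^\gamma$. So \cD{\alpha}
holds by Proposition \ref{Pres}(a).

(iv)$\Rightarrow$(iii). As $\beta\le1$, Lemma \ref{Lpowers}(c) shows that $\eps_n\to0$ in either case.
By Lemma \ref{Lpowers}(b), $\delta(s)\to0$ as $s\to0$. Choose $s_0$ such that $\delta\le\gamma/4$ on $(0,s_0]$.
Proposition \ref{Pres}(c), with $\omega=\gamma/4$ on $(0,s_0]$ and $\omega=1$ elsewhere, gives
$\kappa(s)\le Cs^{-\gamma/2}$. On the other hand $\beta(s)\le Cs^\gamma$ by Lemma \ref{Lbeta}. Hence
$\delta(s)\le Cs^{\gamma/2}$ by Proposition \ref{Pres}(b). A second application of Proposition \ref{Pres}(c),
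now with $\omega(s)=Cs^{\gamma/2}$, shows that $\kappa$ is bounded. So \cK{} holds by Lemma \ref{Lkappa}.

(ii)$\Rightarrow$(i). Suppose that $\beta(s)\le Cs^\theta$ for some $\theta\in[0,\gamma)$. This is true for
$\theta=0$. By Lemma \ref{Lpowers}(c),
\[
\eps_n=O(n^{-\theta'}),\qquad\theta':=\min\bigl(\gamma,(1+\theta)/2\bigr)\in(0,1).
\]
The implication (i)$\Rightarrow$(iv), with $(1+\theta')/2$ in place of $\alpha$, and Lemma \ref{Lbeta} then give
$\beta(s)\le Cs^{\theta'}$. After $j$ such steps the exponent is $\min(\gamma,1-2^{-j})$, so it reaches $\gamma$
in finitely many steps.
\end{proof}

The same estimates recover the rate of \cite{IT01} and \cite{ITTZ}. We record this known case because it is
needed below.

\begin{cor}\label{CIT}
If \eqref{frac} holds with $\alpha=1$, then $\delta(s)\le Cs$ and $\eps_n\le C/n$.
\end{cor}

\begin{proof}
By Proposition \ref{PK} and Lemmas \ref{Lkappa} and \ref{Lbeta}, $\kappa$ is bounded and $\beta(s)\le Cs$.
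Apply Proposition \ref{Pres}(b) and Lemma \ref{Lpowers}(a).
\end{proof}

\begin{remark}
The result of \cite{INZ} also covers Kato functions that are not completely monotone, and \cK{} can replace
\eqref{comp} for these too. Assume \cK{} and \eqref{frac} with $\alpha\in(1/2,1)$. Let
$f,g:[0,\infty)\to[0,1]$ be Borel functions which equal $1-z+O(z^{2\alpha})$ near zero and are bounded away from
$1$ outside each neighbourhood of zero. Redefine $m(z):=\min(z,z^{2\alpha})$. Then \eqref{concave},
\eqref{onestep} and \eqref{Su} hold with other constants, and $|\varphi_f|+|\psi_g|\le Cm$. So \eqref{identity}
gives $|\fd_\tau|\le C\rho_\tau$, and in the proof of Proposition \ref{Pres}(b) we still have
$\la y,v\ra^2\le C\rho_\tau[u]\fh[v]$. Hence that estimate remains true, as do Lemma \ref{Lkappa} and, up to
constants, Lemma \ref{Lpowers}. Finally, \eqref{heinz} and $m(z)\le z^{2\alpha}$ give
$\beta(s)\le Cs^{2\alpha-1}$. Thus $\eps_n+\eps'_n=O(n^{1-2\alpha})$.
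\end{remark}

\subsection{Higher order rates}

The positivity of the error enters the next proof only through Corollary \ref{CIT}.

\begin{proof}[Proof of Theorem \ref{Thigh}]
By \eqref{heinz}, $H=A+B$ and Corollary \ref{CIT} applies. Fix $n\in\N$ and $0<\tau\le s:=1/n$. In this proof we
write $A,B,H$ for $\tau A,\tau B,\tau H$. Thus $U=e^{-A}$, $W=e^{-B/2}$, and \eqref{heinz} gives
\begin{equation}\label{scaled}
\|A^\theta u\|+\|B^\theta u\|\le C\|(s+H)^\theta u\|,\qquad\theta\in\{1,\alpha\},
\end{equation}
with $C$ independent of $n$ and $\tau$. Put
\[
F=WUW,\qquad E=e^{-H},\qquad R=(s+I-F)^{-1}.
\]
The bound $\delta(s)\le Cs$ implies $\|R-(s+H)^{-1}\|\le C$. By \eqref{scaled}, the operators $(I-U)R$, $(I-W)R$
and $(I-E)R$ then have norms at most $C$. Taking adjoints, we get
\begin{equation}\label{RT}
\|RT\|\le C\quad\text{for}\quad T\in\{I-W,\ I-W^2,\ W(I-U),\ I-E\},
\end{equation}
where we used that $W(I-U)=(I-U)-(I-W)(I-U)$.

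We claim that for $w\in\dom(H^2)$,
\begin{equation}\label{local}
\|R(F-E)w\|\le C\|w\|_*,\qquad\|w\|_*:=\|(s+H)^\alpha w\|+\|(s+H)^2w\|.
\end{equation}
Let $u=(I+H/2)^{-1}w$ and $\eta(z)=\frac z2\coth\frac z2-1$. Then $0\le\eta(z)\le m(z)\le z^\alpha$, and
\begin{equation}\label{eta}
(I-e^{-T})(u+Tu/2)=Tu-(I-e^{-T})\eta(T)u,\qquad T\in\{A,B,H\}.
\end{equation}
Furthermore,
\[
Ww=u+Au/2+y,\qquad y:=(W-I+B/2)u-\tfrac12(I-W)Hu .
\]
Using \eqref{eta} three times, we find
\begin{align*}
(I-W^2)w&=Bu+\tfrac12(I-W^2)Au-(I-W^2)\eta(B)u,\\
W(I-U)Ww&=WAu+W(I-U)(y-\eta(A)u),\\
(I-E)w&=Au+Bu-(I-E)\eta(H)u .
\end{align*}
Subtract the third identity from the sum of the first two. By \eqref{split},
\begin{align*}
(E-F)w={}&-\tfrac12(I-W)^2Au-(I-W^2)\eta(B)u\\
&+W(I-U)(y-\eta(A)u)+(I-E)\eta(H)u .
\end{align*}
By \eqref{scaled}, the three vectors $\eta(T)u$ have norms at most $C\|w\|_*$. Since $Au=Hu-Bu$, each of
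$\|y\|$ and $\|(I-W)Au\|$ is at most $\|B^\alpha u\|+\|BHu\|\le C\|w\|_*$. So \eqref{RT} gives \eqref{local}.

Let $\Gamma=R(F-E)E^n$. By \eqref{local} and the spectral theorem,
\[
\|\Gamma\|\le Cn^{-\alpha},\qquad\|\Gamma(I-E)\|\le Cn^{-\alpha-1}.
\]
Put $Y=F^n-E^n$. Telescoping and then summing by parts, we obtain
\begin{align*}
YE^n&=\sum_{j=0}^{n-1}F^j(s+I-F)\Gamma E^{n-1-j}\\
&=s\sum_{j=0}^{n-1}F^j\Gamma E^{n-1-j}+\Gamma E^{n-1}-F^n\Gamma+\sum_{j=1}^{n-1}F^j\Gamma(I-E)E^{n-1-j}.
\end{align*}
Hence $\|E^nY\|=\|YE^n\|\le Cn^{-\alpha}$. Also $\|Y\|\le C/n$ by Corollary \ref{CIT}. Finally,
\begin{align*}
F^{2n}-E^{2n}&=Y^2+YE^n+E^nY,\\
F^{2n+1}-E^{2n+1}&=F(F^{2n}-E^{2n})+(s+I-F)\Gamma E^n .
\end{align*}
Both operators have norms at most $Cn^{-\alpha}$, uniformly in $\tau\le1/n$. Therefore
$\eps_{2n}+\eps_{2n+1}\le Cn^{-\alpha}$.
\end{proof}

\subsection{Optimality of the hypotheses}

By Theorem \ref{Tmain}, a pair as in Theorem \ref{Tcounter} must violate \cK. We arrange this by making the
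kernels of $A$ and $B$ almost parallel in blocks where $H$ is large. The blocks are the signless and the ordinary
Laplacian of a weighted star.

\begin{proof}[Proof of Theorem \ref{Tcounter}]
For $N\in\N$ define nonnegative matrices on $\C^{N+1}$ by
\[
\la A_Nu,u\ra=\sum_{j=1}^N2^j|u_j+u_{N+1}|^2,\qquad
\la B_Nu,u\ra=\sum_{j=1}^N2^j|u_j-u_{N+1}|^2 .
\]
Their sum $H_N$ is diagonal in the standard basis $(e_j)$. Its entries are $h_j=2^{j+1}$ for $j\le N$ and
$h_{N+1}=2^{N+2}-4$, so $h_j\ge2^j$ for all $j$. Moreover,
\[
A_Ne_j=2^j(e_j+e_{N+1})\quad(j\le N),\qquad A_Ne_{N+1}=\sum_{j=1}^N2^j(e_j+e_{N+1}),
\]
so $\|A_Ne_j\|\le2^{j+1}$ for all $j\le N+1$.

Let $0<\alpha<1$, and let $\Pi_i=P_{A_N}[2^i,2^{i+1})$ for $i\in\Z$. Then
$\|\Pi_ie_j\|\le\min(1,2^{j+1-i})$, whence
\[
2^{\alpha i}\|\Pi_iu\|\le\sum_{j=1}^{N+1}c_{i-j}\,2^{\alpha j}|u_j|,\qquad
c_l:=2^{\alpha l}\min(1,2^{1-l}).
\]
The sum $C_\alpha:=\sum_{l\in\Z}c_l$ is finite, and Young's inequality for convolutions gives
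\[
\|A_N^\alpha u\|^2\le4\sum_{i\in\Z}2^{2\alpha i}\|\Pi_iu\|^2
\le4C_\alpha^2\sum_j2^{2\alpha j}|u_j|^2\le4C_\alpha^2\|H_N^\alpha u\|^2 .
\]
The same bound holds for $B_N$, since changing the sign of $u_{N+1}$ interchanges $A_N$ and $B_N$.

On $X=\bigoplus_N\C^{N+1}$ let $A=\bigoplus_NNA_N$ and $B=\bigoplus_NNB_N$. Their form sum is
$H=\bigoplus_NNH_N$. The finitely supported sequences form a core for $H$, so $A+B$ is essentially self-adjoint.
Since $C_\alpha$ does not depend on $N$, \eqref{frac} holds for every $\alpha\in(0,1)$.

In the $N$th summand consider the unit vectors $x^\pm=(N+1)^{-1/2}(1,\dots,1,\pm1)$. We have $Ax^-=0$ and
$Bx^+=0$. So, for every $\tau>0$, $Wx^+=x^+$ and
\[
\|(I-U)x^+\|=\|(I-U)(x^+-x^-)\|\le2(N+1)^{-1/2}.
\]
If $T$ is either of the contractions $F_{t/n}$ and $G_{t/n}$, it follows that
$\|T^nx^+-x^+\|\le2n(N+1)^{-1/2}$. On the other hand $\|e^{-tH}x^+\|\le e^{-2tN}$. Thus
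\[
\|T^n-e^{-tH}\|\ge1-2n(N+1)^{-1/2}-e^{-2tN},
\]
and we let $N\to\infty$.
\end{proof}

\section{Approximation of Schr\"odinger semigroups}

Let $A$, $B$ and $V\in RH_q$ be as in Theorem \ref{Tschr}. The semigroups generated by $-A$, $-B$ and $-H$ are
symmetric and sub-Markovian. Hence they act contractively on every $L^p$, $1\le p\le\infty$, and they are bounded
holomorphic on $L^q$. Let $-H_q$ be the generator of $(e^{-tH})_{t\ge0}$ on $L^q$. We use the theorem of Auscher
and Ben Ali \cite{AB}, which extends earlier work of Shen \cite{Shen}: for $V\in RH_q$ the domain of $H_q$ is
$\{u\in W^{2,q}:Vu\in L^q\}$, and
\begin{equation}\label{maximal}
\|\Delta u\|_q+\|Vu\|_q\le C\|H_qu\|_q,\qquad u\in\dom(H_q).
\end{equation}
The local averaging in the proof below is modelled on the Fefferman--Phong type inequalities used in those papers.

\begin{proof}[Proof of Theorem \ref{Tschr}]
By Theorem \ref{Tmain}, the rate follows once we verify \cD{q/2} and \cK. Its optimality is shown in
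Example \ref{Esharp}.

Let $T\in\{A,B\}$ and $L=(I-e^{-T/\mu})e^{-H/\lambda}$. By \eqref{maximal} and holomorphy,
\[
\|L\|_{q\to q}\le C\mu^{-1}\|H_qe^{-H_q/\lambda}\|_{q\to q}\le C\lambda/\mu .
\]
Also $\|L\|_{\infty\to\infty}\le2$. The Riesz--Thorin theorem gives $\|L\|_{2\to2}\le C(\lambda/\mu)^{q/2}$.
Since
\[
\|P_T[\mu,\infty)P_H[0,\lambda]\|\le e(1-e^{-1})^{-1}\|L\|_{2\to2},
\]
the condition \cD{q/2} holds.

For \cK{} it suffices to prove $H\wedge1\le C(A\wedge1+B\wedge1)$ with $C$ depending only on $d$, $q$ and the
reverse H\"older constant of $V$. Indeed, a dilation transforms the pair $(A/r,B/r)$ into
$(-\Delta,r^{-1}V(r^{-1/2}\,\cdot))$, and the new potential has the same constant.

Let $x\in L^2$, $Z=\la(A\wedge1+B\wedge1)x,x\ra$ and $y=(1+A)^{-1}x$. By \eqref{yosida} and \eqref{variational},
\[
\|x-y\|^2+\int\bigl(|\nabla y|^2+(V\wedge1)|y|^2\bigr)\le CZ .
\]
For $j\in\Z^d$ let $Q_j=j+[-1,1]^d$. Choose a smooth partition of unity $(\chi_j)$ consisting of the integer
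translates of one nonnegative function, with $\chi_j$ supported in $Q_j$. Let $y_j$ and $V_j$ be the means of $y$
and $V$ over $Q_j$, and put
\[
Z_j=\int_{Q_j}\bigl(|\nabla y|^2+(V\wedge1)|y|^2\bigr),\qquad\text{so that}\quad\sum_jZ_j\le CZ .
\]
Let $\Omega_j$ be the part of $Q_j$ where $V\ge V_j/2$. H\"older's inequality and $V\in RH_q$ give
\[
\tfrac12V_j|Q_j|\le\int_{\Omega_j}V\le C|\Omega_j|^{1-1/q}V_j .
\]
Hence $|\Omega_j|\ge c$, and so $V_j\wedge1\le C\int_{Q_j}(V\wedge1)$. By Poincar\'e's inequality,
\[
\int_{Q_j}|y-y_j|^2+(V_j\wedge1)|y_j|^2\le CZ_j .
\]
Set $a_j=y_j$ if $V_j\le1$, and $a_j=0$ otherwise. In both cases
\[
\int_{Q_j}|y-a_j|^2+V_j|a_j|^2\le CZ_j .
\]
The function $v=\sum_ja_j\chi_j$ satisfies
\[
v-y=\sum_j(a_j-y)\chi_j,\qquad\nabla v=\sum_j(a_j-y)\nabla\chi_j,\qquad|v|^2\le\sum_j|a_j|^2\chi_j .
\]
The cubes have bounded overlap, so $v\in\dom(H^{1/2})$ and $\fh[v]+\|x-v\|^2\le CZ$. By \eqref{variational} and
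\eqref{yosida}, $\la(H\wedge1)x,x\ra\le CZ$, as required.
\end{proof}

\begin{example}\label{Esharp}
Let $d=1$, $q<p<2$ and $V(\xi)=|\xi|^{-1/p}+\xi^2$. Both summands belong to $RH_q$, hence so does $V$.
Neither form domain contains the other. The space $\dom(H)$ is dense in $\dom(H^{1/2})$, on which evaluation at
zero is a nonzero continuous functional. So there is a continuous $u\in\dom(H)$ with $u(0)\ne0$. For large $\mu$,
\[
\|P_B[\mu,\infty)u\|^2\ge\int_{|\xi|\le\mu^{-p}}|u(\xi)|^2\,d\xi\ge c\mu^{-p}.
\]
Suppose that $\eps_n$ or $\eps_n'$ is $O(n^{-\gamma})$ with $0<\gamma<1$. Then Theorem \ref{Tmain} and
\eqref{tail} bound the left side by $C\mu^{-1-\gamma}$, so $\gamma\le p-1$. Since $p$ can be arbitrarily close to
$q$, no exponent larger than $q-1$ is valid for the whole class $RH_q$.
\end{example}

\section{Appendix: Proof of Lemma \ref{Lpowers}}

We write $F=F_\tau$, $G=G_\tau$ and $E=e^{-\tau H}$. Note that $\eps_n$ is the supremum of $\|F^n-E^n\|$ over
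$0<\tau\le1/n$, and similarly for $\eps_n'$.

(a) Let $t=n\tau\le1$. For $0\le y\le1$ one has $1-ny^2\le(1-y^2)^n\le(1-y)^ne^{ny}\le1$, so
\[
0\le e^{-ny}-(1-y)^n\le ny^2e^{-ny}\le1/n .
\]
Hence $\|F^n-e^{-tS_\tau}\|\le1/n$. Choose $\chi\in C_c^\infty(\R)$ with $\chi(y)=e^{1-1/y}$ on $(0,1]$.
For bounded self-adjoint $T_1$ and $T_2$ one has $\|e^{i\xi T_1}-e^{i\xi T_2}\|\le|\xi|\,\|T_1-T_2\|$. So Fourier
inversion gives $\|\chi(T_1)-\chi(T_2)\|\le C\|T_1-T_2\|$. Take $T_1=(1+tS_\tau)^{-1}$ and $T_2=(1+tH)^{-1}$.
As the pair $(1/t,\tau)$ is of level $1/n$, we obtain $\|e^{-tS_\tau}-e^{-tH}\|\le C\delta(1/n)$.

(b) Let $(\lambda,\tau)$ be of level $s$. Then $\lambda(\lambda+S_\tau)^{-1}=s(s+I-F)^{-1}$. For $z>0$,
\[
0\le\frac s{s+1-e^{-z}}-\frac s{s+z}\le s\Bigl(\frac1{1-e^{-z}}-\frac1z\Bigr)\le s .
\]
So $\lambda(\lambda+H)^{-1}$ differs from $s(s+I-E)^{-1}$ by at most $s$ in norm, and the Neumann series gives
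\[
\lambda\|D_{\lambda,\tau}\|\le s+s\sum_{k\ge0}(1+s)^{-k-1}\|F^k-E^k\| .
\]
Write $k=lM+j$ with $0\le j<M$. Since $\tau\le1/M$ and $F,E$ are contractions,
$\|F^k-E^k\|\le l\eps_M+\eps_j$, where $\eps_0:=0$. Moreover $1/2\le sM\le1$, so $(1+s)^{-k-1}\le(2/3)^l$.
The assertion follows from $\sum_{l\ge0}(2/3)^l=3$ and $\sum_{l\ge0}l(2/3)^l=6$.

(c) Let $\tau\le1/(n+1)$, $\lambda=1/(n\tau)$ and $\|x\|\le1$. Then $E^nx=(\lambda+H)^{-1}y$ with
$\|y\|\le\lambda$, because $(1+z)e^{-z}\le1$. Hence $\tau\rho_\tau[E^nx]\le\beta(1/n)/n$. By \eqref{onestep},
the operators $(I-U)E^n$ and $(I-W)E^n$, and their adjoints, have norms at most $b:=(\beta(1/n)/n)^{1/2}$.
Removing one factor at a time, we get
\[
\|UWE^nW-E^n\|\le3b,\qquad\|WE^nUW-E^n\|\le3b .
\]
It remains to use $G^{n+1}=UWF^nW$, $F^{n+1}=WG^nUW$ and $\|E^{n+1}-E^n\|\le1/n$. \qed

\end{document}
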